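\documentclass[12pt,a4paper]{amsart}
\calclayout
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Dk}{D_\kappa}
\newcommand{\FL}{\Delta^{\alpha/2}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Heat kernels with multi-singular critical potentials]
{A short proof of the heat kernel estimates for regional fractional
Laplacians with multi-singular critical potentials}
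\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Song, Wu and Wu found sharp two-sided heat kernel estimates for the regional
fractional Laplacian in a $C^{1,\beta}$ open set, $\beta>(\alpha-1)_+$, with a
critical killing potential that is singular at the boundary components and at
finitely many interior points. We give a short proof, valid for all
$\beta\in(0,1]$. It rests on two explicit global barriers which carry both the
boundary decay and the off-diagonal decay of the kernel. The estimates follow
from these barriers by Dynkin's formula and the semigroup property.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

When a jump process is killed near the boundary of an open set, its transition
density, or heat kernel, often splits up to constants into the density of the
unkilled process and one boundary factor for each space variable. Such a
splitting is usually obtained in two stages: one factorizes the kernel in terms
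of survival probabilities, and then estimates those probabilities. In this
paper we show that, for regional fractional Laplacians with critical killing,
one pair of barriers does the work of both stages.

Let $d\ge2$ and $\alpha\in(0,2)$, and put
$\cA=\alpha2^{\alpha-1}\pi^{-d/2}\Gamma(\frac{d+\alpha}2)/\Gamma(1-\frac\alpha2)$.
The regional fractional Laplacian of an open set $U\subset\R^d$ is
\[
L^U_\alpha f(x)=\cA\lim_{\epsilon\downarrow0}\int_{U\setminus B(x,\epsilon)}
\frac{f(y)-f(x)}{|y-x|^{d+\alpha}}\,dy .
\]
For $U=\R^d$ this is the generator $\FL$ of the isotropic $\alpha$-stable
process.

Sharp heat kernel estimates for killed and for censored stable processes in
$C^{1,1}$ open sets are due to Chen, Kim and Song \cite{CKS10,CKS10b}. Bogdan,
Grzywny and Ryznar \cite{BGR10} factorized the kernel of the killed process in
terms of survival probabilities. Cho, Kim, Song and Vondra\v cek \cite{CKSV20}
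extended the factorization to critical killing. They applied it to a potential
singular at the boundary of a $C^{1,1}$ open set, and to a potential singular
at one point of $\R^d$; for the latter see also Jakubowski and Wang
\cite{JW20}. Song, Wu and Wu \cite{SWW} allowed several singularities at once
and lowered the regularity to $C^{1,\beta}$ with $\beta>(\alpha-1)_+$.

We now describe their setting. Let $D\subset\R^d$ be a $C^{1,\beta}$ open set,
bounded or not, whose boundary has finitely many connected components
$\Sigma_1,\dots,\Sigma_{m_0}$. Let $x_1,\dots,x_{m_1}$, $m_1\ge0$, be distinct
points of $D$, and put $\Dk=D\setminus\{x_1,\dots,x_{m_1}\}$. With
$\delta_{\Sigma_j}(x)=\dist(x,\Sigma_j)$, let
\begin{equation}\label{e:kappa}
\kappa(x)=\sum_{j=1}^{m_0}\lambda_j\delta_{\Sigma_j}(x)^{-\alpha}
+\sum_{l=1}^{m_1}\mu_l|x-x_l|^{-\alpha},\qquad \cL=L^D_\alpha-\kappa .
\end{equation}
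Here $\mu_l>0$ and $\lambda_j\ge0$, and $\lambda_j>0$ if $\alpha\le1$. Let $X$
be the reflected $\alpha$-stable process in $\overline D$ and let $\tau$ be its
first exit time from $\Dk$. We write $q^{D,\kappa}(t,x,y)$ for the density of
the Feynman--Kac semigroup
\begin{equation}\label{e:T}
T_tf(x)=\E^x\Big[e^{-\int_0^t\kappa(X_s)\,ds}f(X_t);\ t<\tau\Big],
\qquad x\in\Dk .
\end{equation}
Since $X$ does not hit points, this is the Feynman--Kac semigroup of the
censored process of \cite{BBC03}. Define the exponents
$p_j\in[\alpha-1,\alpha)\cap(0,\alpha)$ and $q_l\in(0,\alpha)$ by
\[
C_0(d,\alpha,p_j)=\lambda_j,\qquad C_1(d,\alpha,q_l)=\mu_l,
\]
with $C_0$ and $C_1$ as in Proposition \ref{p:profiles}, and put
\[
H_t(x)=\prod_{j=1}^{m_0}\Big(1\wedge\frac{\delta_{\Sigma_j}(x)}{t^{1/\alpha}}\Big)^{p_j}
\prod_{l=1}^{m_1}\Big(1\wedge\frac{|x-x_l|}{t^{1/\alpha}}\Big)^{q_l}.
\]

\begin{theorem}\label{t:main}
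Let $\beta\in(0,1]$. For every $T>0$,
\[
q^{D,\kappa}(t,x,y)\asymp H_t(x)H_t(y)
\Big(t^{-d/\alpha}\wedge\frac{t}{|x-y|^{d+\alpha}}\Big)
\qquad\text{on }(0,T]\times\Dk\times\Dk .
\]
\end{theorem}

\begin{remark}
For $\beta\in((\alpha-1)_+,1]$ this is \cite[Theorem 1.1]{SWW}. The proof there
starts from the factorization theorem of \cite{CKSV20} and reduces survival
probabilities to exit distributions. These are estimated with local barriers,
which are built from the vertical distance as in \cite{Guan07} and have to be
mollified before Dynkin's formula applies.
\end{remark}

\begin{remark}
The closest later work is the pair of papers \cite{CKSV26a,CKSV26b}, which
treats a much larger class of jump kernels for all $\beta\in(0,1]$. It contains
Theorem \ref{t:main} when $m_1=0$, the $\lambda_j$ are equal and $\partial D$
has Assouad dimension $d-1$. So in that case the range $\beta\le\alpha-1$ is
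not new. The argument there goes through Lieberman's regularized distance
\cite{Li85}, a box method and exit time estimates.
\end{remark}

Our contribution is the proof. Apart from textbook facts on Markov processes,
it uses only the Chen--Kumagai estimate for $X$ and the two identities that
define $C_0$ and $C_1$. It needs no factorization theorem, Harnack inequality,
exit distribution estimate or mollification of barriers.

The method is as follows. By scaling we may take $t=1$. Write $H=H_1$ and
\[
F_y(x)=(1+|x-y|^2)^{-(d+\alpha)/2}.
\]
We give an explicit smooth function $V\asymp1/H$ and show that, for a small
$\eps>0$, the functions $u_\pm=(2V^{-1}\pm V^{-1-\eps})F_y$ satisfy
\[
u_\pm\asymp HF_y,\qquad \pm\cL u_\pm+A_1u_\pm\ge F_y\qquad\text{in all of }\Dk .
\]
As $V$ is smooth, this needs only a pointwise expansion at the boundary and a
crude bound on second derivatives. As the barriers are global and contain
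$F_y$, they give $\int_0^1T_sF_y\,ds\lesssim HF_y$, and $T_tg\gtrsim HF_y$ for
a bump function $g$ near $y$. The semigroup property turns these two
inequalities into the two halves of the theorem.

Several ingredients are borrowed. Correcting a power barrier by a slightly
higher power is the device of \cite{BBC03,CKSV20,SWW}. Powers of a regularized
distance are compared with half-space profiles in \cite{RS17,CKSV26a}. Our
formula for $V$ is modelled on the regularized distances of David, Feneuil and
Mayboroda \cite{DFM19}. Weights like $F_y$ are familiar in fractional
diffusion, see \cite{BV14}, and so is the gain which a nonlocal operator draws
from a bump function, see \cite{RS14}.

Section \ref{s:prelim} collects the facts we quote. The barriers are
constructed in Section \ref{s:pert}, and Theorem \ref{t:main} is proved in
Section \ref{s:proof}. The Appendix verifies the form of Dynkin's formula that
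we use.

We write $f\lesssim g$ if $f\le cg$ for a constant $c>0$, $f=O(g)$ if
$|f|\lesssim g$, and $f\asymp g$ if $f\lesssim g\lesssim f$. The positive
constants $c_1,c_2,\dots$ are numbered afresh in each proof.

\section{Preliminaries}\label{s:prelim}

\begin{definition}\label{d:c1b}
An open set $D$ is $C^{1,\beta}$ if there are $R_0,\Lambda>0$ with the
following property. Each $w\in\partial D$ is the origin of an orthonormal
coordinate system $CS_w$ in which
\[
D\cap B(w,R_0)=\{v=(\wt v,v_d)\in B(0,R_0):v_d>\psi(\wt v)\},
\]
where $\psi=\psi_w\in C^1(\R^{d-1})$ satisfies $\psi(0)=0$, $\nabla\psi(0)=0$,
$|\nabla\psi|\le\Lambda$ and
$|\nabla\psi(\wt v)-\nabla\psi(\wt z)|\le\Lambda|\wt v-\wt z|^\beta$.
\end{definition}

The process $X$ is associated with the Dirichlet form
\[
\cE(f,g)=\frac{\cA}2\iint_{D\times D}
\frac{(f(x)-f(y))(g(x)-g(y))}{|x-y|^{d+\alpha}}\,dx\,dy
\]
with domain $\{f\in L^2(D):\cE(f,f)<\infty\}$. The next result is
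\cite[Theorem 1.1]{CK03} for the $d$-set $\overline D$. It is stated there for
$T=1$ and extends to any $T$ by the semigroup property.

\begin{theorem}[Chen--Kumagai]\label{t:CK}
$X$ is a Feller process on $\overline D$ with a continuous symmetric transition
density $p$. For every $T>0$,
\begin{equation}\label{e:CK}
p(t,x,y)\asymp t^{-d/\alpha}\wedge\frac t{|x-y|^{d+\alpha}}
\qquad\text{on }(0,T]\times\overline D\times\overline D .
\end{equation}
\end{theorem}

Since $d>\alpha$, the $1$-excessive function
$\int_0^\infty e^{-t}p(t,\cdot,x_l)\,dt$ is infinite exactly at $x_l$. This is
why $X$ does not hit $x_l$.

The semigroup $T_t$ is symmetric (see \cite[Sections 4.1 and 6.1]{FOT}) and is
dominated by that of $X$. So it has a measurable density
$k_t(x,\cdot)\le p(t,x,\cdot)$. We work with the usual version
\[
q(t,x,y)=q^{D,\kappa}(t,x,y)=\int_{\Dk}k_{t/2}(x,z)k_{t/2}(y,z)\,dz ,
\]
which is symmetric, is at most $p$, and satisfies the Chapman--Kolmogorov
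equation at all points. The bounds in Theorem \ref{t:main} are continuous in
$y$, so they pass to any version that is continuous in $y$.

Functions on $\Dk$ are extended by zero to $\R^d$. The following form of
Dynkin's formula is proved in Appendix \ref{a:dynkin}.

\begin{lemma}\label{l:dynkin}
Let $u\in C^2(\Dk)\cap C_0(\R^d)$ vanish outside $\Dk$, and let $A\in\R$. If
$(\cL+A)u$ does not change sign in $\Dk$, then
\[
e^{At}T_tu(x)=u(x)+\int_0^te^{As}T_s(\cL+A)u(x)\,ds,\qquad t>0,\ x\in\Dk .
\]
\end{lemma}

Finally we recall the two model computations, \cite[(5.4)]{BBC03} and
\cite[Theorem 1]{FV12}.

\begin{prop}\label{p:profiles}
Let $a\in(0,\alpha)$ and $\R^d_+=\{x_d>0\}$. Then
\[
L^{\R^d_+}_\alpha x_d^a=C_0(d,\alpha,a)\,x_d^{a-\alpha}\quad(x_d>0),\qquad
\FL|x|^a=C_1(d,\alpha,a)\,|x|^{a-\alpha}\quad(x\ne0).
\]
The constants defined by these identities have the form
\begin{align*}
C_0(d,\alpha,a)&=b_0\int_0^1
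\frac{(1-t^a)(t^{\alpha-1-a}-1)}{(1-t)^{1+\alpha}}\,dt,\\
C_1(d,\alpha,a)&=\int_1^\infty(t^a-1)(1-t^{\alpha-d-a})\,b_1(t)\,dt,
\end{align*}
where the number $b_0>0$ and the function $b_1>0$ depend only on $d$ and
$\alpha$, and $b_1(t)\asymp t^{-1-\alpha}$ for large $t$.
\end{prop}

In each integrand the two factors containing $a$ are positive and increase with
$a$, provided $a>(\alpha-1)_+$ in the first case. Hence $C_0$ increases
strictly and continuously from $0$ to $\infty$ on $((\alpha-1)_+,\alpha)$, and
$C_1$ does the same on $(0,\alpha)$. In particular $p_j$ and $q_l$ are well
defined, with $p_j=\alpha-1$ if $\lambda_j=0$.

\section{Perturbation arguments for $C^{1,\beta}$ open sets}\label{s:pert}

\subsection{Local analysis of the boundary}

Put $\delta(z)=\dist(z,\Dk^c)$ for $z\in\R^d$. The components of $\partial\Dk$
are the sets $\Sigma_j$ and $\{x_l\}$. To treat them together, we attach to
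each $w\in\partial\Dk$ a model set $G_w$, an exponent $\nu(w)$ and a function
$C_w$:
\[
\begin{array}{llll}
G_w=\{v_d>0\}\text{ in }CS_w,\ &\nu(w)=p_j,\ &C_w=C_0(d,\alpha,\cdot)\ 
&\text{if }w\in\Sigma_j,\\[3pt]
G_w=\R^d\setminus\{w\},&\nu(w)=q_l,&C_w=C_1(d,\alpha,\cdot)&\text{if }w=x_l.
\end{array}
\]
Let $\delta_w(z)=\dist(z,G_w^c)$, and let $\sigma$ denote surface measure on
spheres.

\begin{lemma}\label{l:geom}
There are $R\in(0,1]$ and $M\ge1$ such that distinct components of
$\partial\Dk$ are at least $4R$ apart and, for all $w\in\partial\Dk$,
$z\in\R^d$ and $r>0$,
\begin{align}
|\delta(z)-\delta_w(z)|&\le M|z-w|^{1+\beta},\label{e:G1}\\
\sigma\big((\Dk\triangle G_w)\cap\partial B(w,r)\big)&\le Mr^{d-1+\beta}.
\label{e:G2}
\end{align}
\end{lemma}

\begin{proof}
Choose $R\le1$ such that $4(1+\Lambda)R\le R_0$ and each $x_l$ is at distance
at least $4R$ from the rest of $\partial\Dk$. For $w\in\partial D$, the graph
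of $\psi_w$ over $\{|\wt v|<4R\}$ is a connected subset of $\partial D$
containing $\partial D\cap B(w,4R)$. This gives the separation.

Since $\delta(z),\delta_w(z)\le|z-w|$, both bounds are trivial for
$|z-w|\ge R$ and $r\ge R$. So let $|z-w|<R$ and $r<R$. If $w=x_l$, both
left-hand sides vanish. If $w\in\partial D$, we work in $CS_w$, where
$|\psi(\wt v)|\le\Lambda|\wt v|^{1+\beta}$. Within $B(0,R)$ the set
$\Dk\triangle G_w$ lies in $\{|v_d|\le\Lambda|v|^{1+\beta}\}$, which gives
\eqref{e:G2}. Next,
\[
\delta(z)\le(z_d-\psi(\wt z))_+\le(z_d)_++\Lambda|z|^{1+\beta}.
\]
A point $v\in\Dk^c$ nearest to $z$ has $|v|\le2|z|$, so
$\delta(z)\ge z_d-v_d\ge z_d-\psi(\wt v)\ge z_d-4\Lambda|z|^{1+\beta}$. As
$\delta\ge0$ and $\delta_w(z)=(z_d)_+$, this proves \eqref{e:G1}.
\end{proof}

In the rest of this section, constants depend only on $d,\alpha,\beta,R,M$ and
the lists $(\lambda_j)$, $(\mu_l)$. Fix $\gamma>0$ so small that
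$\gamma<\beta(1\wedge\nu)$ and $\nu+2\gamma<\alpha$ for each of the finitely
many values $\nu=\nu(w)$. Put
\[
\theta=\gamma(1-\alpha/2),\qquad \eps=\theta/\alpha .
\]
For each of these values we then have
\begin{equation}\label{e:exponents}
\eps\nu<\theta<\gamma,\qquad (1+\eps)\nu+\gamma<\alpha .
\end{equation}

We call $w\in\partial\Dk$ a \emph{foot} of $x\in\Dk$ if $|x-w|=\delta(x)$. If
such a $w$ lies in $\partial D$, then $x-w$ points along the inner normal at
$w$. Hence $\delta_w(x)=\delta(x)$ for every foot $w$ of $x$. By the separation
of the components,
\begin{equation}\label{e:local}
H(x)\asymp\delta(x)^{\nu(w)},\qquad
\kappa(x)=C_w(\nu(w))\,\delta(x)^{-\alpha}+O(1)\qquad\text{if }\delta(x)<R .
\end{equation}
Also $\kappa\lesssim\delta^{-\alpha}$ in $\Dk$, and $H\asymp1$ where $\delta$
is bounded below.

For an open set $U$, $x\in U$ and $a>0$, let
\[
K^U_a(x)=\int_{U^c}|x-v|^{-d-a}\,dv\lesssim\dist(x,U^c)^{-a}.
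\]
If $f$ vanishes outside $U$, then
\begin{equation}\label{e:regional}
L^U_\alpha f=\FL f+\cA K_\alpha^Uf\qquad\text{in }U .
\end{equation}
The next lemma will be used with $a=p_j$ and with $a=\alpha$.

\begin{lemma}\label{l:K}
Fix $a>\gamma$. If $w$ is a foot of $x\in\Dk$, then
$K_a^D(x)=K_a^{G_w}(x)+O(\delta(x)^{\gamma-a})$.
\end{lemma}

\begin{proof}
Let $r=\delta(x)$. The set $\Dk\triangle G_w$ misses $B(x,r)$, so its points
satisfy $r+|v-w|\le3|v-x|$. By \eqref{e:G2} it meets $\partial B(w,t)$ in a set
of measure $O(t^{d-1+\beta}\wedge t^{d-1})=O(t^{d-1+\gamma})$. Hence
\[
|K_a^D(x)-K_a^{G_w}(x)|\lesssim
\int_0^\infty\frac{t^{d-1+\gamma}}{(r+t)^{d+a}}\,dt\lesssim r^{\gamma-a}.
\qedhere
\]
\end{proof}

For $v\in D^c$ put $\nu(v)=p_j$, where $\Sigma_j$ is the component of
$\partial D$ nearest to $v$ (the first one, in case of a tie). Our smooth
substitute for $1/H$ is
\[
V(x)=1+\int_{D^c}\frac{dv}{|x-v|^{d+\nu(v)}}
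+\sum_{l=1}^{m_1}\frac1{|x-x_l|^{q_l}},\qquad x\in\Dk .
\]

\begin{lemma}\label{l:V}
In $\Dk$ the function $V$ is smooth, $V\asymp1/H$, and
$|\nabla^kV|\lesssim\delta^{-k}V$ for $k=1,2$. If $\delta(x)<R$ and $w$ is a
foot of $x$, then
\begin{equation}\label{e:V}
V(x)^{-1}=c_w\,\delta(x)^{\nu(w)}\big(1+O(\delta(x)^\gamma)\big),
\end{equation}
where $c_w\asymp1$ depends only on the component containing $w$.
\end{lemma}

\begin{proof}
The derivative bounds follow by differentiating under the integral, since
$|x-v|\ge\delta(x)$ for $v\in\Dk^c$. Where $\delta\ge R$ we have
$V\asymp1\asymp H$.

Let $r=\delta(x)<R$. If $w=x_l$, then $V(x)=r^{-q_l}+O(1)$. If $w\in\Sigma_j$,
then $\nu=p_j$ on $D^c\cap B(w,2R)$, so Lemma \ref{l:K} gives
\[
V(x)=K^D_{p_j}(x)+O(1)=K^{G_w}_{p_j}(x)+O(r^{\gamma-p_j}).
\]
By scaling, $K^{G_w}_{p_j}(x)$ is a positive constant times $r^{-p_j}$. In both
cases $r^{\nu(w)}V(x)=c_w^{-1}+O(r^\gamma)$. Since also $V\ge1$, we get
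$r^{\nu(w)}V(x)\asymp1$. The remaining claims follow from this and
\eqref{e:local}.
\end{proof}

\subsection{The perturbation argument}

Uniformly in $x,y\in\R^d$,
\begin{equation}\label{e:F}
|\nabla F_y|+|\nabla^2F_y|\lesssim F_y,\qquad
\int_{\R^d}F_x(z)F_y(z)\,dz\lesssim F_y(x).
\end{equation}
For the second bound, note that $|z-x|$ or $|z-y|$ is at least $|x-y|/2$, so
$F_x(z)F_y(z)\lesssim F_y(x)(F_x(z)+F_y(z))$. By the first bound, for
$|z-w|\le1$ we have $F_y(z)\asymp F_y(w)$ and $F_y(z)=F_y(w)(1+O(|z-w|))$.

Fix $y\in\R^d$; no constant below depends on it. For $s\in\{1,1+\eps\}$ let
$u_s=V^{-s}F_y$ in $\Dk$. By Lemma \ref{l:V} and \eqref{e:F},
\begin{equation}\label{e:us}
0\le u_s\le F_y,\qquad u_s\asymp H^sF_y,\qquad
|\nabla^2u_s|\lesssim(1\wedge\delta)^{-2}u_s\qquad\text{in }\Dk .
\end{equation}

\begin{prop}\label{p:pert}
Let $s\in\{1,1+\eps\}$ and $x\in\Dk$.

{\rm(i)} If $\delta(x)\ge\rho$, where $\rho\in(0,1]$, then
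$|\cL u_s(x)|\lesssim F_y(x)$ with a constant that also depends on $\rho$.

{\rm(ii)} If $r=\delta(x)<R/2$, $w$ is a foot of $x$ and $\nu=\nu(w)$, then
\[
\cL u_s(x)=c_w^sF_y(w)\,r^{s\nu-\alpha}
\big(C_w(s\nu)-C_w(\nu)+O(r^\theta)\big).
\]
\end{prop}

\begin{proof}
We use the formula
\begin{equation}\label{e:second}
\FL f(x)=\frac{\cA}2\int_{\R^d}\frac{f(x+z)+f(x-z)-2f(x)}{|z|^{d+\alpha}}\,dz .
\end{equation}

(i) By \eqref{e:regional}, $\cL u_s=\FL u_s+(\cA K^D_\alpha-\kappa)u_s$, and
the last term is $O(F_y(x))$ at $x$. Take $f=u_s$ in \eqref{e:second}. The part
$|z|\le\rho/2$ is $O(F_y(x))$ by Taylor's formula and \eqref{e:us}. The rest is
$O(F_y(x))$ by \eqref{e:F}, because there $|z|^{-d-\alpha}\lesssim F_x(x\pm z)$.

(ii) Put $a=s\nu$ and $b=c_w^sF_y(w)\asymp F_y(x)$. We subtract the model
profile:
\[
f=u_s-b\,\delta_w^a .
\]

\textbf{Step I}: We claim that
\begin{equation}\label{e:expansion}
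|f(z)|\lesssim b\,|z-w|^{a+\gamma}\qquad\text{for }|z-w|<R .
\end{equation}
Let $t=|z-w|>0$. If $z\in\Dk$, then $\delta(z)\le t$ and the feet of $z$ lie in
the same component as $w$. So \eqref{e:V} gives
$u_s(z)=b\,\delta(z)^a+O(bt^{a+\gamma})$. This is trivially true for
$z\notin\Dk$ as well. The numbers $\delta(z)/t$ and $\delta_w(z)/t$ lie in
$[0,1]$, and by \eqref{e:G1} they differ by at most $Mt^\beta$. The $a$-th
power is H\"older continuous of order $1\wedge a$ on $[0,1]$, so
\[
|\delta(z)^a-\delta_w(z)^a|\lesssim t^{a+\beta(1\wedge a)}\le t^{a+\gamma}.
\]
This proves \eqref{e:expansion}.

\textbf{Step II}: We estimate $\FL f(x)$. On $B(x,r/2)$ both $u_s$ and
$b\delta_w^a$ have second derivatives of size $O(br^{a-2})$. Put
$\eta=\frac12r^{1+\gamma/2}\le r/2$. By Taylor's formula, \eqref{e:expansion}
and $u_s\le F_y$, respectively,
\[
|f(x+z)+f(x-z)-2f(x)|\lesssim
\begin{cases}
b\,r^{a-2}|z|^2,&|z|\le\eta,\\
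b\,(r+|z|)^{a+\gamma},&\eta<|z|\le R/2,\\
F_y(x+z)+F_y(x-z)+b|z|^a,&|z|>R/2 .
\end{cases}
\]
Insert this in \eqref{e:second}, and use \eqref{e:F} and $a+\gamma<\alpha$. We
get
\[
|\FL f(x)|\lesssim b\big(r^{a-2}\eta^{2-\alpha}+r^{a+\gamma}\eta^{-\alpha}+1\big)
\lesssim b\,r^{a-\alpha+\theta}.
\]

\textbf{Step III}: By \eqref{e:regional} and Proposition \ref{p:profiles},
\[
\FL\delta_w^a(x)=\big(C_w(a)r^{-\alpha}-\cA K_\alpha^{G_w}(x)\big)r^a .
\]
By Lemma \ref{l:K}, \eqref{e:local} and $u_s(x)=br^a(1+O(r^\gamma))$,
\[
(\cA K_\alpha^D(x)-\kappa(x))u_s(x)
=b\big(\cA K_\alpha^{G_w}(x)-C_w(\nu)r^{-\alpha}\big)r^a+O(br^{a-\alpha+\gamma}).
\]
Now add up the three terms of
$\cL u_s=\FL f+b\FL\delta_w^a+(\cA K^D_\alpha-\kappa)u_s$ at $x$. The terms
with $K_\alpha^{G_w}$ cancel, and (ii) follows.
\end{proof}

\subsection{Global barriers}

\begin{prop}\label{p:barrier}
The functions $u_\pm=2u_1\pm u_{1+\eps}$ belong to $C^2(\Dk)\cap C_0(\R^d)$.
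There is a constant $A_1>0$ such that
\[
u_\pm\asymp HF_y\qquad\text{and}\qquad\pm\cL u_\pm+A_1u_\pm\ge F_y
\qquad\text{in }\Dk .
\]
\end{prop}

\begin{proof}
Since $V\ge1$, we have $u_1\le u_\pm\le3u_1$. Thus $u_\pm\asymp HF_y$, which
tends to zero at $\partial\Dk$ and at infinity. Let $r=\delta(x)<R/2$, let $w$
be a foot of $x$ and let $\nu=\nu(w)$. As $C_w((1+\eps)\nu)>C_w(\nu)$,
Proposition \ref{p:pert}(ii) gives
\[
\pm\cL u_\pm(x)\ge\cL u_{1+\eps}(x)-2|\cL u_1(x)|
\ge F_y(w)\,r^{\nu-\alpha}\big(c_1r^{\eps\nu}-c_2r^\theta\big).
\]
By \eqref{e:exponents} there is $\rho\in(0,R/2)$ such that the right-hand side
is at least $F_y(x)$ whenever $r<\rho$. On $\{\delta\ge\rho\}$ we have
$|\cL u_\pm|\lesssim F_y\lesssim u_\pm$ by Proposition \ref{p:pert}(i), so
there it is enough to take $A_1$ large.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

It suffices to prove that
\begin{equation}\label{e:goal}
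q(1,x,y)\asymp H(x)H(y)F_y(x),\qquad x,y\in\Dk,
\end{equation}
with constants that depend only on the parameters allowed in Section
\ref{s:pert} and on the comparison constants in \eqref{e:CK} for times up to
$1$. Indeed, let $0<t\le T$ and $r=t^{1/\alpha}$, where we may assume $T\ge1$.
Then $(r^{-1}X_{ts})_{s\ge0}$ is the reflected process in $r^{-1}\overline D$.
For times up to $1$ it satisfies \eqref{e:CK} with the constants that $X$ has
on $(0,T]$. The potential $t\kappa(r\,\cdot)$ is of the form \eqref{e:kappa}
with the same $\lambda_j$ and $\mu_l$. Lemma \ref{l:geom} holds for
$r^{-1}\Dk$ with the constants $RT^{-1/\alpha}$ and $MT^{\beta/\alpha}$.
Finally, the rescaled heat kernel at time $1$ is $r^dq(t,rx,ry)$. So
\eqref{e:goal} for the rescaled data is Theorem \ref{t:main} at time $t$, with
constants independent of $t$.

For the lower bound we need a standard interior estimate (compare
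\cite[Section 2.2]{CKSV20}), whose proof we include.

\begin{lemma}\label{l:interior}
There is a constant $\eta>0$ with $\eta^\alpha\le1/2$ such that the following
holds. For each $y\in\Dk$ there is a ball $B=B(z_0,\eta)$ with $|z_0-y|\le1$
and $\delta\ge\eta$ on $B$, such that $q(\eta^\alpha,\cdot,\cdot)\ge1$ almost
everywhere on $B\times B$.
\end{lemma}

\begin{proof}
Fix $\rho>0$ with $M(3\rho)^\beta\le1/3$; in particular $3\rho\le1$. If
$\delta(y)\ge2\rho$, let $z_0=y$. Otherwise let $w$ be a foot of $y$, and take
$z_0$ on the ray from $w$ through $y$ with $|z_0-w|=3\rho$. Then
$\delta_w(z_0)=3\rho$, and \eqref{e:G1} gives $\delta(z_0)\ge2\rho$. In either
case $\delta\ge\rho$ and $\kappa\le c_1$ on $U=B(z_0,\rho)$.

Let $\eta\le\rho/2$ and $z,v\in B$. By \eqref{e:CK},
$p(\eta^\alpha,z,v)\ge c_2\eta^{-d}$, while $p(s,z',v)\le c_3$ for $s\le1$ and
$z'\in\overline D\setminus U$. Neither constant depends on $\eta$. Let $\tau_U$
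be the exit time of $X$ from $U$. For Borel sets $E\subset B$, the strong
Markov property at $\tau_U$ gives
\[
T_{\eta^\alpha}\mathbf 1_E(z)\ge e^{-c_1}\,
\mathbb P^z(X_{\eta^\alpha}\in E,\ \eta^\alpha<\tau_U)
\ge e^{-c_1}(c_2\eta^{-d}-c_3)|E| .
\]
It remains to take $\eta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We prove \eqref{e:goal}. Fix $y\in\Dk$ and let $u_\pm$ be the barriers of
Proposition \ref{p:barrier}.

\textbf{Upper bound.} Since $(\cL-A_1)u_-\le-F_y$ and $T_1u_-\ge0$, Lemma
\ref{l:dynkin} gives
\[
\int_0^1T_sF_y(x)\,ds\le e^{A_1}u_-(x)\lesssim H(x)F_y(x).
\]
For $0<s\le1/4$ we have $q(\frac12-s,z,y)\le p(\frac12-s,z,y)\lesssim F_y(z)$,
so
\[
q(\tfrac12,x,y)=\int_{\Dk}q(s,x,z)\,q(\tfrac12-s,z,y)\,dz\lesssim T_sF_y(x).
\]
Integrating over $s\in(0,\frac14]$, we obtain
$q(\frac12,x,y)\lesssim H(x)F_y(x)$ for all $x,y\in\Dk$. By symmetry and
\eqref{e:F},
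\begin{align*}
q(1,x,y)&=\int_{\Dk}q(\tfrac12,x,z)\,q(\tfrac12,y,z)\,dz\\
&\lesssim H(x)H(y)\int_{\R^d}F_x(z)F_y(z)\,dz\lesssim H(x)H(y)F_y(x).
\end{align*}

\textbf{Lower bound.} Let $B=B(z_0,\eta)$ be as in Lemma \ref{l:interior}. Fix
a nonzero $g_0\in C_c^\infty(B(0,\eta))$ with $0\le g_0\le1$, independent of
$y$, and put $g=g_0(\cdot-z_0)$. At every point $z$ with $g(z)=0$,
\[
\FL g(z)=\cA\int_B\frac{g(v)}{|z-v|^{d+\alpha}}\,dv\ge2c_1F_{z_0}(z).
\]
So the closed set $\{\FL g\le c_1F_{z_0}\}$ is a compact subset of $\{g>0\}$.
Hence $\FL g+c_2g\ge c_1F_{z_0}$ in $\R^d$ for some $c_2$. By translation
invariance, $c_1$ and $c_2$ do not depend on $z_0$. By \eqref{e:regional} we
have $\cL g\ge\FL g-\kappa g$, and $\kappa\lesssim1$ on $B$. Therefore there is
a constant $A_2\ge A_1$ such that, in $\Dk$,
\[
(\cL+A_2)g\ge c_1F_{z_0}\asymp F_y\gtrsim u_+,\qquad(\cL+A_2)u_+\ge0 .
\]
Lemma \ref{l:dynkin}, applied first to $g$ and then to $u_+$, gives
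\[
e^{A_2t}T_tg\gtrsim\int_0^te^{A_2s}T_su_+\,ds\ge t\,u_+ .
\]
Take $t=(1-\eta^\alpha)/2\in[\frac14,\frac12]$. Then $T_tg\gtrsim HF_y$ in
$\Dk$. By Lemma \ref{l:interior} and $F_y(y)=1$,
\begin{align*}
q(1,x,y)&\ge\iint_{B\times B}q(t,x,z)\,q(\eta^\alpha,z,v)\,q(t,v,y)\,dz\,dv\\
&\ge T_tg(x)\,T_tg(y)\gtrsim H(x)H(y)F_y(x).\qedhere
\end{align*}
\end{proof}

\appendix
\section{Proof of Lemma \ref{l:dynkin}}\label{a:dynkin}

\begin{proof}
First let $f\in C_c^2(\Dk)$. The truncated integrals defining $L^D_\alpha f$
are $O(F_0)$ uniformly in $\epsilon$, and their limit belongs to
$C_0(\overline D)\cap L^2(D)$. Symmetrizing and letting $\epsilon\downarrow0$,
we get $\cE(f,g)=-\int_Dg\,L^D_\alpha f\,dx$ for all $g$ in the domain of
$\cE$. So $f$ is in the domain of the $L^2$-generator of the semigroup $P_t$ of
$X$, and $P_tf-f=\int_0^tP_sL^D_\alpha f\,ds$ almost everywhere. By the Feller
property this holds everywhere on $\overline D$. Hence
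$f(X_t)-\int_0^tL^D_\alpha f(X_s)\,ds$ is a martingale for every starting
point.

Let $U_n=\{z:\delta(z)>1/n,\ |z|<n\}$ and let $\tau_n$ be the exit time of $X$
from $U_n$. Choose $\chi_k\in C_c^\infty(\Dk)$ with $0\le\chi_k\le1$ and
$\chi_k=1$ on $U_k$. As $k\to\infty$, $\chi_ku\to u$ uniformly, and therefore
$L^D_\alpha(\chi_ku)\to L^D_\alpha u$ uniformly on $U_n$. Thus
$u(X_{t\wedge\tau_n})-\int_0^{t\wedge\tau_n}L^D_\alpha u(X_s)\,ds$ is a
martingale, bounded on finite time intervals. Put
$e_t=\exp\int_0^t(A-\kappa(X_s))\,ds$. Since $\kappa$ is bounded on $U_n$,
integration by parts gives
\[
\E^x\big[e_{t\wedge\tau_n}u(X_{t\wedge\tau_n})\big]
=u(x)+\E^x\int_0^{t\wedge\tau_n}e_s\,(\cL+A)u(X_s)\,ds .
\]
Let $n\to\infty$. By quasi-left continuity, $\tau_n\uparrow\tau$ almost surely,
and $u(X_{\tau_n})\to u(X_\tau)=0$ on $\{\tau\le t\}$. On $\{\tau>t\}$ we have
$t\wedge\tau_n=t$ for large $n$. So the left-hand side tends to
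$e^{At}T_tu(x)$ by bounded convergence. The integrand on the right has constant
sign, and monotone convergence completes the proof.
\end{proof}

\end{document}
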